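\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=18pt}
\allowdisplaybreaks
\renewcommand{\d}{\mathrm{d}}
\newcommand{\fp}{\mathop{\mathrm{f.p.}}}
\newcommand{\T}{\mathcal{T}}

\title{Holographic Schwinger-Keldysh effective action for a confined quark-antiquark pair to all orders in the displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holographic Schwinger-Keldysh action of a quark-antiquark pair in the confinement phase is known at quadratic order, for one quark moving along the axis of the pair. We construct it to all orders in arbitrary displacements of both quarks, at any separation. The action is finite after mass renormalization alone and satisfies the KMS condition at every order. We give the cubic and quartic terms, and the noise kernel to all orders in the driving. We also prove that the longitudinal spectrum always lies above the Kaluza-Klein mass. At the transition temperature, the transverse quadratic action of a quark on a long flux tube converges to that of a quark in the deconfined plasma.
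\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence, a heavy quark is the endpoint of a classical string \cite{Maldacena,ReyYee}. The string action evaluated on a Schwinger-Keldysh (SK) contour gives the force on the quark together with its fluctuations. Its quadratic part describes linear response and Gaussian noise. Nonlinear response and non-Gaussian noise are encoded in the higher orders.

In the deconfinement phase, several higher orders are available. The Gaussian theory \cite{deBoer,SonTeaney} was extended to quartic order for a quark at rest in \cite{Chakrabarty} and to cubic order for a trailing quark in \cite{BuZhang}. Both extensions use a continuation around the horizon \cite{GCL}. The distribution of the momentum transferred to a uniformly moving quark was obtained in \cite{RSW}.

The confinement phase has no horizon, and much less is known there. Nakamura and Takeda \cite{NT} recently applied the prescription of Skenderis and van Rees (SvR) \cite{SvR1,SvR2} to the U-shaped string in the AdS$_5$ soliton. They moved one endpoint along the axis of the pair and obtained the quadratic action in terms of normal modes. The revised version of their paper also evaluates the lowest modes numerically. To our knowledge, no term beyond quadratic order has been derived in this phase.

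Our aim is to construct the action of the pair to all orders, for both endpoints and all three spatial directions. The construction uses coordinates adapted to the static string, in which the full Nambu-Goto Lagrangian has a closed form on a fixed interval. The results are the following.
\begin{enumerate}[label=\alph*)]
\item The SvR problem has a unique smooth solution at each order. The resulting action \eqref{eq:allorder} is finite, does not depend on the time cutoff, and obeys the KMS condition \eqref{eq:KMS}.
\item The cubic and quartic terms are \eqref{eq:Z3} and \eqref{eq:Z4}. The noise on an arbitrarily driven string is \eqref{eq:noise}.
\item The longitudinal frequencies exceed the Kaluza-Klein mass $M_{\rm KK}$ at every separation, and this bound is sharp. There are separations with an exact three-wave resonance, where the Euclidean segment contributes a non-oscillating term.
\item For a long flux tube, the transverse quadratic action reduces to that of the black brane, with the corrections given in \eqref{eq:long}.
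\end{enumerate}

We mention some related works. The nonlinear classical motion of a hanging string was simulated in AdS \cite{IshiiMurata} and in the D4 soliton \cite{Akutagawa}, without noise. An interacting scalar on the SvR black brane was treated in \cite{PW}. That the Euclidean part of a thermal contour can contribute at zero total frequency was shown in field theory by Gelis \cite{Gelis}. Massive modes of infinitely long confining strings are discussed in \cite{AK}. The closest precursor of d) is \cite{KMN}, where a semi-infinite confining string with ingoing boundary conditions was studied. There it was found that the longitudinal continuum is gapped and that transverse waves behave asymptotically as if they approached a horizon. We show that in the AdS$_5$ soliton this resemblance is an identity at all frequencies, and we derive it from the finite string.

The rest of the paper proceeds as follows:
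\begin{itemize}
\item Sec.~\ref{sec:review}: We recall the SvR prescription and fix notation.
\item Sec.~\ref{sec:main}: We solve the nonlinear problem and obtain a) and b).
\item Sec.~\ref{sec:sep}: We study the dependence on the separation and obtain c) and d).
\item Sec.~\ref{sec:disc}: We summarize and list open problems.
\item App.~\ref{app:exp}: We expand the Lagrangian and analyze it near the boundary.
\item App.~\ref{app:contour}: We prove solvability on the contour and the KMS condition.
\item App.~\ref{app:long}: We prove the estimate used for long strings.
\end{itemize}

As in \cite{NT}, the string is a classical probe. ``All orders'' refers to the expansion in the displacements, that is, to all $n$-point functions on the SK contour. No derivative expansion is made. We do not claim that the series converges, and its coefficients involve normal modes that are not known in closed form.

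\section{Review: Schwinger-Keldysh action for probe quarks}\label{sec:review}

The SK contour has a forward segment $f$ from $-t_c$ to $t_c$ and a backward segment $b$ returning to $-t_c$. It is closed by a Euclidean segment $e$, on which $t=-t_c-i\tau$ with $0\le\tau\le\beta$. We write $\oint\d t$ for the oriented integral over all three. A dot denotes $\partial_t$, which equals $i\partial_\tau$ on $e$.

The sources are the displacements $J_{i,\pm}(t)$ of the right ($+$) and left ($-$) quark along $x^i$, $i=1,2,3$. For $i=1$ we count outward displacements as positive. A product such as $J\cdot F$ includes the sums over $i$ and $\pm$. The functions $J^{f,b}$ are real, smooth and supported in $(-t_c,t_c)$, while $J^e=0$. We use
\begin{align}
J^r=\tfrac12(J^f+J^b),\qquad J^a=J^f-J^b,\qquad J(\omega)=\int\d t\,e^{i\omega t}J(t).
\end{align}

In the SvR prescription \cite{SvR1,SvR2}, each segment is filled with a bulk region. The string solves its equation of motion (EOM) in each region and ends on the quark worldlines. Its position and momentum are continuous at the three junctions. Then
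\begin{align}
\ln Z[J^f,J^b]=iS,
\end{align}
where $S$ is the renormalized on-shell action integrated over the whole contour. We drop $J$-independent constants. A subscript $(k)$ denotes the part of order $J^k$.

\section{Confinement phase: the action to all orders}\label{sec:main}

We first rewrite the Nambu-Goto action exactly as a field theory on a fixed interval. We then solve this theory on the SK contour.

\subsection{Static solution and adapted coordinates}

We set the AdS radius, the radial position $r_s$ of the tip, and $2\pi\alpha'$ to one. With $z=1/r$, the AdS$_5$ soliton \cite{Witten,HM} is
\begin{align}
\d s^2=\frac{-\d t^2+(\d x^1)^2+\d u^2+(\d x^2)^2+h\,(\d x^3)^2}{z(u)^2},\qquad
h(z)=1-z^4,\qquad \frac{\d z}{\d u}=\sqrt h ,
\end{align}
with $z(0)=0$. In these units $M_{\rm KK}=2$. The transition to the black brane occurs when the thermal circle has the same length as the $x^3$ circle, at $\beta_c=\pi$.

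The static string \cite{Brandhuber} is a curve $(x_0(\rho),u_0(\rho))$ in the $(x^1,u)$ plane. We take $\rho\in[-\rho_\infty,\rho_\infty]$ to be its arclength in the flat metric $(\d x^1)^2+\d u^2$. This is the coordinate $\rho$ of \cite{NT}, and a prime denotes $\partial_\rho$. From now on $z$ and $h$ are evaluated on this curve. Write its tangent as $(\cos\alpha,-\sin\alpha)$. Conservation of the momentum along $x^1$ gives
\begin{align}\label{eq:static}
\cos\alpha=pz^2,\qquad z'^2=(1-p^2z^4)(1-z^4),\qquad \kappa:=\alpha'=2pz\sqrt h .
\end{align}
Here $p=r_*^2>1$, and $r_*$ is the turning point. The separation is
\begin{align}\label{eq:ell}
\ell=\int\d\rho\,\cos\alpha=\frac1{2\sqrt p}\int_0^1\frac{x^{-1/4}\,\d x}{\sqrt{(1-x)(1-x/p^2)}}<2\rho_\infty .
\end{align}
It decreases from $\infty$ to $0$ as $p$ grows. As $p\to1$ we have $\ell=-\frac12\ln(p^2-1)+O(1)$. Near either end we use the distance $s=\rho_\infty-|\rho|$, in terms of which $z=s+O(s^5)$.

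We describe the moving string by $\Phi=(\varphi,y,\theta)$, defined through
\begin{align}\label{eq:gauge}
x^1=x_0+\varphi\sin\alpha,\qquad u=u_0+\varphi\cos\alpha,\qquad x^2=y,\qquad x^3=\theta .
\end{align}
This parametrization is smooth at the turning point. Since $\cos\alpha=0$ at the ends, they stay on the AdS boundary for any $\varphi$. The boundary condition is therefore exactly linear:
\begin{align}\label{eq:BC}
\Phi(t,\pm\rho_\infty)=J_\pm(t).
\end{align}
Moreover, $(\d x^1)^2+\d u^2=\Lambda^2\d\rho^2+\d\varphi^2$ with $\Lambda:=1+\kappa\varphi$. The exact Lagrangian is thus
\begin{align}\label{eq:L}
\mathcal L=-\frac1{\zeta^2}\sqrt{(1-|\dot\Phi|^2)(\Lambda^2+|\Phi'|^2)+(\dot\Phi,\Phi')^2},
\qquad \zeta:=z(u_0+pz^2\varphi),
\end{align}
where $|\cdot|$ and $(\cdot,\cdot)$ refer to the bilinear form $\mathrm{diag}(1,1,h(\zeta))$.

We call a function of $(t,\rho)$ \emph{regular} if it has three properties:
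\begin{itemize}
\item it is smooth on each segment, up to and including $\rho=\pm\rho_\infty$;
\item its $\rho$-derivative vanishes at both ends;
\item it and all its $t$-derivatives match at the junctions.
\end{itemize}
For regular $\Phi$, App.~\ref{app:bdy} gives $\mathcal L=-s^{-2}(1-\dot J^2)^{1/2}+O(1)$ and $1/\zeta=1/s-pJ_1+O(s)$. We cut off the integral at $s=\delta$ and add the usual mass counterterm $\zeta^{-1}(1-|\dot\Phi|^2)^{1/2}$ at each end. The limit $\delta\to0$ then exists at every order:
\begin{align}\label{eq:Sren}
S[\Phi]=\oint\d t\left[\fp\int\d\rho\,\mathcal L-p\sum_\pm J_{1,\pm}\sqrt{1-\dot J_\pm^2}\right].
\end{align}
The finite part $\fp$ removes the terms proportional to $1/\delta$. A cutoff at fixed $\zeta$ gives the same limit, because it shifts $\delta$ by $O(\delta^2)$ and the resulting changes of the two terms cancel.

\subsection{Effective action at every order}

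\subsubsection{EOM and normal modes}

By App.~\ref{app:vertices}, $\mathcal L$ has no linear term, and its quadratic and cubic terms are
\begin{align}
\mathcal L_2&=\frac12\sum_i w_i\left(\dot\Phi_i^2-\Phi_i'^2-U_i\Phi_i^2\right),\\
\mathcal L_3&=\frac{\kappa\varphi}{z^2}\left(\varphi'^2+y'^2+\theta'^2-z^4\dot\theta^2-\frac{\kappa^2}4\varphi^2\right).\label{eq:L3}
\end{align}
Here $w_1=w_2=z^{-2}$, $w_3=hz^{-2}$, $U_1=2p^2z^2(3z^4-1)$ and $U_2=U_3=0$. The EOM takes the form
\begin{align}\label{eq:EOM}
(\partial_t^2+H)\Phi=N[\Phi],\qquad H_i=-\frac1{w_i}\partial_\rho w_i\partial_\rho+U_i,
\end{align}
where $w_iN_i$ is the Euler-Lagrange derivative of $\mathcal L-\mathcal L_2$.

The operator $H$ is symmetric with respect to $\langle\Phi,\Psi\rangle:=\sum_i\int\d\rho\,w_i\Phi_i\Psi_i$. On $\psi=\sqrt{w_i}\,\Phi_i$ it acts as $-\partial_\rho^2+V_i$, and \eqref{eq:static} gives\footnote{The combination $z^2V_1$ agrees with the worldsheet mass squared in the revised version of \cite{NT}. The expression in its earlier version agrees with ours at the turning point and at the ends, but not in between.}
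\begin{align}\label{eq:V}
V_1=\frac2{z^2}-2p^2z^2+4p^2z^6,\qquad
V_2=\frac2{z^2}-2p^2z^6,\qquad
V_3=\frac2{z^2}-2z^2+4p^2z^6 .
\end{align}
All three are positive because $pz^2\le1$. They exceed $3/(4s^2)$ near the ends, so $H$ is essentially self-adjoint without further boundary conditions \cite[Theorem X.10]{RS}. Comparison with the free Dirichlet problem shows that its spectrum is discrete, with
\begin{align}\label{eq:weyl}
\omega_{i,m}>\frac{\pi(m+1)}{2\rho_\infty}\qquad(m=0,1,\dots).
\end{align}
We write $n=(i,m)$ and $He_n=\omega_n^2e_n$, with real orthonormal $e_n$. These modes are $O(s^3)$ at the ends. Their couplings to the quarks are
\begin{align}
g_{n,\pm}:=\lim_{\rho\to\pm\rho_\infty}s^{-2}\partial_se_n,\qquad j_n(t):=g_n\cdot J(t).
\end{align}
For regular $\Phi$, integration by parts gives $\langle e_n,H\Phi\rangle=\omega_n^2\langle e_n,\Phi\rangle-j_n$. The amplitudes $q_n=\langle e_n,\Phi\rangle$ therefore obey
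\begin{align}\label{eq:osc}
\ddot q_n+\omega_n^2q_n=j_n+\langle e_n,N\rangle .
\end{align}

\subsubsection{Solution on the SvR spacetime}

At order $J^k$, we have to solve
\begin{align}\label{eq:rec}
(\partial_t^2+H)\Phi_{(k)}=N_{(k)},\qquad \Phi_{(k)}(t,\pm\rho_\infty)=\delta_{k1}J_\pm(t),
\end{align}
where $N_{(k)}$ contains only lower orders and $N_{(1)}=0$. The momentum is $w\dot\Phi$ plus nonlinear terms. Order by order, the junction conditions thus say that $\Phi$ and $\dot\Phi$ are continuous. The EOM then makes all higher $t$-derivatives continuous. For a smooth solution, the singular term $(2/s)\partial_s$ in $H$ also forces $\Phi'=0$ at the ends. Hence we are looking for regular solutions of \eqref{eq:rec}.

The nonlinear terms are singular at the ends, so they could produce logarithms and new divergences. Two facts exclude this.
\begin{enumerate}[label=(\roman*),leftmargin=26pt]
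\item If $\Phi$ is regular, then every order of $N[\Phi]$ is regular (App.~\ref{app:bdy}).
\item For a regular right-hand side, \eqref{eq:rec} has exactly one regular solution (App.~\ref{app:solve}).
\end{enumerate}
By induction on $k$, a regular solution exists at every order and is unique.

The solution is built from the periodic Green function of \eqref{eq:osc},
\begin{align}\label{eq:D}
D_n(t,t')=\frac{i\cos\omega_n(\Delta+i\beta/2)}{2\omega_n\sinh(\beta\omega_n/2)},\qquad
|D_n|\le\frac{\coth(\beta\omega_n/2)}{2\omega_n}=:d_n .
\end{align}
Here $\Delta$ is the change of complex time in going from $t'$ to $t$ along the orientation of the closed contour. The bound follows from $-\beta\le\mathrm{Im}\,\Delta\le0$. For $k\ge2$,
\begin{align}\label{eq:Phik}
\Phi_{(k)}(t)=\sum_ne_n\oint\d t'\,D_n(t,t')\,\langle e_n,N_{(k)}(t')\rangle .
\end{align}
For $k=1$ the amplitudes are $\oint\d t'\,D_nj_n$. Using $D_n=id_n\cos\omega_n\Delta+\sin(\omega_n\Delta)/2\omega_n$, we find
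\begin{align}
\Phi^{f,b}_{(1)}&=\Phi_{\rm R}+i\Phi_{\rm S}\pm\tfrac12\Phi_{\rm A},&
\Phi_{\rm S}&=\sum_nd_ne_n\int\d t'\cos\omega_n(t-t')\,j^a_n(t'),\label{eq:Phi1}\\
\Phi^e_{(1)}&=i\sum_\nu b_\nu e_\nu e^{-i\omega_\nu t},&
b_\nu&=\frac{j_\nu^a(\omega_\nu)}{2\omega_\nu(1-e^{-\beta\omega_\nu})}.
\end{align}
Here $\Phi_{\rm R}$ is the retarded linear solution with boundary value $J^r$, and $\Phi_{\rm A}$ is the advanced one with boundary value $J^a$. The label $\nu$ runs over each mode twice, with $\omega_\nu=\pm\omega_n$. These sums converge with all derivatives, since $j_n^a(\omega_n)$ decays faster than any power.

\subsubsection{On-shell action and the KMS condition}

Near an end, write $\Phi=J+C_2s^2+C_3s^3+\cdots$, $v=\dot J$ and $\gamma=(1-v^2)^{-1/2}$. App.~\ref{app:bdy} shows that on shell $\delta S=\oint\d t\,F\cdot\delta J$, where the force is
\begin{align}\label{eq:F}
F=M\left(3C_3-6pJ_1C_2-p\,\hat x\right),\qquad
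M=\gamma\left[(1-v^2)\mathbf 1+vv^{\mathsf T}\right],\qquad \hat x=(1,0,0).
\end{align}
Taking $\delta J\propto J$ gives the action at every order:
\begin{align}\label{eq:allorder}
\boxed{\ \ln Z[J^f,J^b]=\sum_{k\ge1}\frac ik\int_{-t_c}^{t_c}\d t\left(J^f\cdot F^f_{(k-1)}-J^b\cdot F^b_{(k-1)}\right).\ }
\end{align}
The force is read off from \eqref{eq:Phik} and \eqref{eq:Phi1}. Every term is finite, for all $\ell$ and $\beta$, because the solution is regular.

This functional has the properties required of a thermal SK action. First, for $J^f=J^b$ the solution is $\Phi^f=\Phi^b=X$ and $\Phi^e=0$, where $X$ is the retarded solution of \eqref{eq:EOM}. Hence $Z[J,J]=1$. Second, complex conjugation combined with $f\leftrightarrow b$ and $\tau\to\beta-\tau$ maps solutions to solutions. By uniqueness, $Z[J^f,J^b]^*=Z[J^b,J^f]$.

Two further properties are proved in App.~\ref{app:KMS}. The action is independent of $t_c$ as long as $(-t_c,t_c)$ contains the support of the sources. Also, each order of $W(\sigma):=\ln Z[J^f(t),J^b(t-\sigma)]$ extends holomorphically to $-\beta<\mathrm{Im}\,\sigma<0$, is continuous on the closed strip, and satisfies
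\begin{align}\label{eq:KMS}
W(\sigma-i\beta)=\ln Z[J^f(-t),J^b(-t-\sigma)]\qquad(\sigma\in\mathbb R).
\end{align}
This is the KMS condition combined with time reversal \cite{CGL}. It extends the fluctuation-dissipation relation of \cite{NT} to all orders.

\subsection{Explicit form up to fourth order}

The linear term is $\ln Z_{(1)}=-ip\int\d t\,(J^a_{1,+}+J^a_{1,-})$. For the quadratic term, take the solution of $H_i\Phi_i=\omega^2\Phi_i$ that behaves as $s^3$ at the left end. At the right end it behaves as $A_i(1+\omega^2s^2/2)+B_is^3+\cdots$. Since $F_{(1)}=3C_3$, \eqref{eq:Phi1} gives
\begin{align}\label{eq:Z2}
\ln Z_{(2)}=-i\int_{\rm R}\frac{\d\omega}{2\pi}J^a(-\omega)\cdot G(\omega)J^r(\omega)-\frac12\sum_nd_n|j^a_n(\omega_n)|^2,\qquad
G_i=-\frac3{A_i}\begin{pmatrix}B_i&1\\1&B_i\end{pmatrix}.
\end{align}
The contour R passes above the poles, and the matrix acts on the index $\pm$. Keeping only $J_{1,+}$ reproduces the result of \cite{NT}, with $y_n=g_{n,+}^2/2\omega_n$ in their notation.

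The quadratic action is stationary at $\Phi_{(1)}$, so the cubic term is the cubic part of \eqref{eq:Sren} evaluated on $\Phi_{(1)}$. Let $\T$ be the symmetric trilinear form with
\begin{align}
\T(\Phi,\Phi,\Phi)=\int\d\rho\,\mathcal L_3+\frac p2\sum_\pm\varphi\,|\dot\Phi|^2\Big|_{\pm\rho_\infty}.
\end{align}
This integral converges without subtraction. We obtain
\begin{align}\label{eq:Z3}
\ln Z_{(3)}={}&i\int_{-t_c}^{t_c}\d t\,\Big[3\T(\Phi_{\rm A},\Phi_{\rm R},\Phi_{\rm R})+6i\T(\Phi_{\rm A},\Phi_{\rm R},\Phi_{\rm S})\nonumber\\
&\hspace{60pt}-3\T(\Phi_{\rm A},\Phi_{\rm S},\Phi_{\rm S})+\tfrac14\T(\Phi_{\rm A},\Phi_{\rm A},\Phi_{\rm A})\Big]\nonumber\\
&-i\sum_{\nu_1,\nu_2,\nu_3}\T_{\nu_1\nu_2\nu_3}\,b_{\nu_1}b_{\nu_2}b_{\nu_3}\,e^{i\Omega t_c}\,\frac{1-e^{-\beta\Omega}}{\Omega}.
\end{align}
Here $\Omega=\omega_{\nu_1}+\omega_{\nu_2}+\omega_{\nu_3}$, and $\T_{\nu_1\nu_2\nu_3}$ is $\T$ evaluated on the waves $e_\nu e^{-i\omega_\nu t}$ at $t=0$. The first term is the second-order response, and the second is the change of the noise caused by the motion. The remaining terms give the third cumulant of the noise.

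The last line comes from the Euclidean segment, which does not contribute at quadratic order. It is needed for independence of $t_c$, as we can check directly. Before the sources act, $\Phi^b_{(1)}$ is given by the same sum as $\Phi^e_{(1)}$, and $\Phi^f_{(1)}$ follows from it by $b_\nu\to e^{-\beta\omega_\nu}b_\nu$. The $t_c$-derivative of the Lorentzian integral is therefore $-\sum\T\,bbb\,e^{i\Omega t_c}(1-e^{-\beta\Omega})$, which cancels that of the last line.

At fourth order, $\Phi_{(2)}$ contributes $-\frac12\langle N_{(2)},\Phi_{(2)}\rangle$ through $\mathcal L_2$ and $\langle N_{(2)},\Phi_{(2)}\rangle$ through $\mathcal L_3$. With $\mathcal L_4$ from \eqref{eq:L4}, this gives
\begin{align}\label{eq:Z4}
\ln Z_{(4)}=i\oint\d t\,\fp\!\int\d\rho\,\mathcal L_4[\Phi_{(1)}]
+\frac i2\sum_n\oint\d t\oint\d t'\,\langle e_n,N_{(2)}(t)\rangle D_n(t,t')\langle e_n,N_{(2)}(t')\rangle .
\end{align}

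\subsection{Force and noise on a driven string}

We now expand in $J^a$ while keeping all orders in $J^r$. Let $X$ be the retarded solution with boundary value $J^r$. To first order in $J^a$, write $\Phi^{f,b}=X+\eta^r\pm\eta^a/2$. Both $\eta^r$ and $\eta^a$ solve the EOM linearized around $X$, with boundary values $0$ and $J^a$ respectively. The junction at $t_c$ sets $\eta^a=\dot\eta^a=0$ there.

Let $\xi_n$ be the linearized solution with zero boundary values that equals $e_ne^{-i\omega_nt}$ before the driving starts. Let $f_n(t)$ be the first-order change of the force \eqref{eq:F} that it produces. The second variation of the action on $f$ is symmetric in $\eta^a$ and $\xi_n$. On solutions it reduces to boundary terms, so
\begin{align}
I_n:=\int\d t\,J^a\cdot f_n=\Big[\langle\eta^a,\dot\xi_n\rangle-\langle\dot\eta^a,\xi_n\rangle\Big]_{t=-t_c}.
\end{align}
Thus $I_n$ fixes the data of $\eta^a$ at $-t_c$ in the same way as $j_n^a(-\omega_n)$ does when $X=0$.

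Since $X$ vanishes near $-t_c$ and on $e$, the remaining junction conditions are those of the linear theory. From \eqref{eq:Phi1} we conclude that $\eta^r=i\sum_nd_n\,\mathrm{Re}(I_n^*\xi_n)$ at early times, and hence at all times. By $\delta S=\oint\d t\,F\cdot\delta J$, the term of $S$ quadratic in $J^a$ is $\frac12\int\d t\,J^a\cdot\delta F[\eta^r]$. Therefore
\begin{align}\label{eq:noise}
\ln Z=i\int\d t\,J^a\cdot F[X]-\frac12\sum_n\frac{\coth(\beta\omega_n/2)}{2\omega_n}\left|\int\d t\,J^a\cdot f_n\right|^2+O\big((J^a)^3\big)
\end{align}
to all orders in $J^r$. The noise is a sum of squares with positive weights. Neither $F[X]$ nor $f_n$ depends on $\beta$, so the temperature dependence is entirely explicit.

\section{Dependence on the separation: from resonances to the black brane}\label{sec:sep}

In this section we derive properties of the action that do not require solving for the modes.

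\subsection{Spectral gap and three-wave resonances}

From \eqref{eq:static} we have $z''/z=-2(p^2+1)z^2+4p^2z^6$, and hence $V_1-z''/z=2(z^{-2}+z^2)$. For $\psi$ supported inside the interval, integration by parts gives
\begin{align}
\int\d\rho\,(\psi'^2+V_1\psi^2)=\int\d\rho\left[z^2\big((\psi/z)'\big)^2+2(z^{-2}+z^2)\psi^2\right].
\end{align}
The function $z^{-2}+z^2$ is smallest at the turning point $z^2=1/p$. Also $V_3-V_1=2(p^2-1)z^2>0$. It follows that
\begin{align}\label{eq:gap}
\omega_{3,m}^2>\omega_{1,m}^2\ge2\left(p+\frac1p\right)=M_{\rm KK}^2+\frac{2(p-1)^2}{p}
\end{align}
for every $m$ and every separation. At quadratic order, these two channels thus have neither noise nor absorption below $M_{\rm KK}$. In particular no mode is trapped near a quark below this threshold, although for a long string $V_1$ dips to $2\sqrt2<M_{\rm KK}^2$ there.

The bound is sharp. As $p\to1$, the region where $z$ is close to $1$ becomes arbitrarily long, and in it $V_{1,3}\to4$ and $V_2\to0$. The min-max principle, with trial functions supported in this region, gives for fixed $m$
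\begin{align}\label{eq:limits}
\omega_{1,m},\ \omega_{3,m}\to M_{\rm KK},\qquad\omega_{2,m}\to0\qquad(\ell\to\infty).
\end{align}

For $p^2\ge3$, on the other hand, $U_1\le0$, so that $\omega_{1,0}\le\omega_{2,0}<2\omega_{2,m}$. The frequencies are continuous in $p$: after rescaling the interval to unit length, $p$ enters only through a bounded potential that varies continuously. Together with \eqref{eq:limits}, this shows that for every $m$ there is a separation at which
\begin{align}
\omega_{1,0}=2\omega_{2,m}.
\end{align}
By \eqref{eq:L3}, the coupling of these three waves is
\begin{align}
\lambda_m=\int\d\rho\,\frac\kappa{z^2}\,e_{1,0}\,(e_{2,m}')^2>0,
\end{align}
since the ground state $e_{1,0}$ can be chosen positive. With $\omega=\omega_{2,m}$, their contribution to the last line of \eqref{eq:Z3} is
\begin{align}
-\frac{i\beta\lambda_m\,\mathrm{Re}\left[j^a_{1,0}(2\omega)\,j^a_{2,m}(-\omega)^2\right]}{64\,\omega^3\sinh(\beta\omega)\sinh^2(\beta\omega/2)} .
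\end{align}
This term does not oscillate with $t_c$, so it cannot be removed by sending $t_c\to\infty$. The flux tube thus realizes the mechanism of \cite{Gelis} at tree level.

\subsection{Long flux tubes and the deconfinement phase}

We now displace only the right quark, along $x^2$, and write $G=-3B_2/A_2$. For $p\to1$, the profile $z(s)$ of the right half of the string tends to the solution of
\begin{align}\label{eq:zB}
\partial_sz_{\rm B}=1-z_{\rm B}^4,\qquad z_{\rm B}(0)=0 .
\end{align}
This is also the relation between $1/r$ and the tortoise coordinate of the AdS$_5$ black brane with horizon radius $1$. A string at rest in that black brane fluctuates according to \cite{SonTeaney,NT}
\begin{align}
\partial_r\big[(r^4-1)\partial_ry\big]+\frac{r^4\omega^2}{r^4-1}\,y=0
\quad\Longleftrightarrow\quad
-z_{\rm B}^2\,\partial_s\big(z_{\rm B}^{-2}\partial_sy\big)=\omega^2y .
\end{align}
The second form is exactly $H_2y=\omega^2y$ at $p=1$. The black brane in question has inverse temperature $\pi=\beta_c$. Let $G_{\rm B}(\omega)=-3C_3$ be its retarded Green function, computed from the ingoing solution with boundary value $1$.

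The confined function $G$ has poles on the real axis, so we compare the two above it. App.~\ref{app:long} proves that for $\mathrm{Im}\,\omega=\mu$ with $0<\mu<2$, and for large $\ell$,
\begin{align}\label{eq:est}
|G(\omega)-G_{\rm B}(\omega)|\le c_\mu(1+|\omega|)^4e^{-\mu\ell}.
\end{align}
The functions $J^{r,a}(\omega)$ are entire and decay rapidly along horizontal lines. Moving the contour R to $\mathrm{Im}\,\omega=\mu$, we see that \eqref{eq:est} controls the first term of \eqref{eq:Z2}.

For the second term, take also $\mu<2\pi/\beta$. The function $G$ is even, with residues $\pm g_{n,+}^2/2\omega_n$ at $\pm\omega_n$. We integrate the odd function $G(\omega)\coth(\beta\omega/2)J^a(\omega)J^a(-\omega)$ around the strip $|\mathrm{Im}\,\omega|<\mu$. The vertical sides do not contribute (App.~\ref{app:long}), and we find
\begin{align}
\sum_nd_n|j_n^a(\omega_n)|^2=-\int_{\mathbb R+i\mu}\frac{\d\omega}{2\pi i}\,G(\omega)\coth\frac{\beta\omega}2\,J^a(\omega)J^a(-\omega)-\frac{G(0)}\beta\left(\int\d t\,J^a\right)^2 .
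\end{align}
The static solution is $y=\frac12+x_0/\ell$, with $x_0=\ell/2-ps^3/3+\cdots$ at the right end. Hence $G(0)=p/\ell$.

In the integral we replace $G$ by $G_{\rm B}$, using \eqref{eq:est}. The contour can then return to the real axis, because $G_{\rm B}$ is analytic above it and $G_{\rm B}=-i\omega+O(\omega^2)$ cancels the pole at the origin. For fixed sources, the result is
\begin{align}\label{eq:long}
\ln Z_{(2)}={}&\int\frac{\d\omega}{2\pi}\left[-iJ^a(-\omega)G_{\rm B}(\omega)J^r(\omega)+\frac12\coth\frac{\beta\omega}2\,\mathrm{Im}\,G_{\rm B}(\omega)\,|J^a(\omega)|^2\right]\nonumber\\
&+\frac p{2\beta\ell}\left(\int\d t\,J^a\right)^2+O(e^{-\mu\ell}),\qquad 0<\mu<\min\left(M_{\rm KK},\frac{2\pi}\beta\right).
\end{align}
At $\beta=\beta_c$, the first line is precisely the quadratic SK action of a quark at rest in the deconfined plasma. For $\ell\to\infty$, both the transverse linear response and the transverse Gaussian noise are therefore continuous across the first-order transition. The only power correction in $1/\ell$ is the one displayed. The other two channels do distinguish the phases, because of the gap \eqref{eq:gap}.

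\section{Summary and discussion}\label{sec:disc}

We have extended the SK action of a confined quark-antiquark pair from quadratic order in one displacement to every order in all six. The mass counterterm suffices at each order, and the KMS condition holds throughout. Beyond quadratic order, the Euclidean segment contributes to the action. We have also established a sharp spectral gap and an exact relation between the two phases.

The cubic vertex \eqref{eq:L3} is proportional to the curvature $\kappa$ of the static profile. In the middle of a long flux tube $\kappa=O(e^{-\ell})$, so three-wave interactions are concentrated near the quarks. This is consistent with the proposal of \cite{Akutagawa}, made for the D4 soliton, that chaos on the string originates at its endpoints.

Several questions remain open. Strong driving produces cusps in AdS \cite{IshiiMurata}, and resonances make the higher orders grow with the duration of the driving. A description at finite amplitude and late times will therefore require resummation. Worldsheet loops, which should give thermal corrections to the force, are not included here. It would also be interesting to compare the long-string limit of \eqref{eq:Z4} with the quartic action in the plasma \cite{Chakrabarty}, since \eqref{eq:long} concerns only the quadratic order.

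\appendix

\section{Expansion formulas for the Nambu-Goto action}\label{app:exp}

\subsection{Vertices}\label{app:vertices}

The function $Y(u)=z(u)^{-2}$ satisfies $\partial_uY=-2\sqrt h/z^3$ and $\partial_u^2Y=6Y^2-2$. Taylor expansion in $u-u_0=pz^2\varphi$ gives
\begin{align}
z^2/\zeta^2&=1-\kappa\varphi+p^2z^2(3-z^4)\varphi^2-2p^2z^2\kappa\varphi^3+p^4z^4(5-3z^4)\varphi^4+\cdots,\\
P:=\Lambda z^2/\zeta^2&=1+\tfrac12U_1\varphi^2+\tfrac14\kappa^3\varphi^3-p^4z^4(3-5z^4)\varphi^4+\cdots,\\
h(\zeta)&=h-2z^4\kappa\varphi-2p^2z^6(3-5z^4)\varphi^2+\cdots .
\end{align}
We insert these into
\begin{align}\label{eq:Lhat}
\hat{\mathcal L}:=z^2\mathcal L=-P\sqrt{(1-|\dot\Phi|^2)(1+\Lambda^{-2}|\Phi'|^2)+\Lambda^{-2}(\dot\Phi,\Phi')^2}.
\end{align}
This yields $\mathcal L_2$, $\mathcal L_3$ and, with the norms now evaluated at $\zeta=z$,
\begin{align}\label{eq:L4}
z^2\mathcal L_4={}&\tfrac18|\dot\Phi+\Phi'|^2|\dot\Phi-\Phi'|^2+p^4z^4(3-5z^4)\varphi^4
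+\varphi^2\Big[\tfrac14U_1\big(|\dot\Phi|^2-|\Phi'|^2\big)\nonumber\\
&-\tfrac32\kappa^2|\Phi'|^2-2z^4\kappa^2\theta'^2-p^2z^6(3-5z^4)(\dot\theta^2-\theta'^2)\Big].
\end{align}

As a check, a rigid shift by $\epsilon$ along $x^1$ must solve the EOM. In the coordinates \eqref{eq:gauge} it reads $\varphi=\epsilon\sin\alpha-\frac12\epsilon^2\kappa\cos^2\alpha+O(\epsilon^3)$. Using $\kappa'=-2p(1-3z^4)\sin\alpha$, we find $H_1\sin\alpha=0$. At order $\epsilon^2$, both sides of \eqref{eq:EOM} equal $p\kappa\cos\alpha\,[(5-21z^4)\sin^2\alpha-4h\cos^2\alpha]$.

\subsection{Behavior near the boundary}\label{app:bdy}

At every order in $\varphi$, the coefficients in \eqref{eq:Lhat} are smooth up to $s=0$, and
\begin{align}
\zeta=s\big(1+ps\varphi+O(s^4)\big),\quad \Lambda=1+2ps\varphi+O(s^5),\quad P=1+O(s^2),\quad h(\zeta)=1+O(s^4).
\end{align}
For regular $\Phi$ we have $\Phi'=O(s)$ and $\dot\Phi=v+O(s^2)$. Hence $\hat{\mathcal L}=-1/\gamma+O(s^2)$, which is the behavior used in \eqref{eq:Sren}.

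To prove (i), set $Q=\partial\hat{\mathcal L}/\partial(\partial_s\Phi)$. The Euler-Lagrange derivative of $\mathcal L$, multiplied by $z^2$, is
\begin{align}\label{eq:EL}
\frac{\partial\hat{\mathcal L}}{\partial\Phi}-\partial_t\frac{\partial\hat{\mathcal L}}{\partial\dot\Phi}+\left(\frac{2\partial_sz}z-\partial_s\right)Q .
\end{align}
The first term is $O(s^2)$, and the second is $-\partial_t(\gamma v)+O(s^2)$. Since $Q$ is odd in $\partial_s\Phi$, it has the form $Q_1s+Q_2s^2+O(s^3)$. With $\partial_sz/z=1/s+O(s^3)$, the third term is $Q_1+(2-2)Q_2s+O(s^2)$. Thus \eqref{eq:EL} is smooth and has no term linear in $s$. Division by $h$ preserves these properties, and matching at the junctions is inherited from $\Phi$. This proves (i).

To obtain the force, note that
\begin{align}
-\frac{\partial\mathcal L}{\partial(\partial_s\Phi)}=\frac{1-4psJ_1}{s^2}\,M\,(2C_2s+3C_3s^2)+O(s).
\end{align}
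In particular $Q_1=-2MC_2$, so the EOM at $s=0$ gives $\partial_t(\gamma v)=-2MC_2$. Since $\delta\Phi=\delta J+O(s^2)$, the bulk term of \eqref{eq:Sren} contributes $M(3C_3-8pJ_1C_2)$ to $F$. The boundary term contributes
\begin{align}
-p\hat x/\gamma-p\,\partial_t(J_1\gamma v)=M(-p\hat x+2pJ_1C_2).
\end{align}
Their sum is \eqref{eq:F}. The bracket in \eqref{eq:F} is three times the $\zeta^3$ coefficient of the embedding, as expected from the known variation of a renormalized area \cite{PR}.

\section{Details of the solution on the contour}\label{app:contour}

We call a closed polygonal contour on the cylinder $t\sim t-i\beta$ \emph{admissible} if it winds once and $\mathrm{Im}\,t$ never increases along it. The definition of regularity and the bound \eqref{eq:D} apply to any such contour.

\subsection{Existence and uniqueness}\label{app:solve}

We solve $(\partial_t^2+H)\Phi=N$ for a given regular $N$ and boundary values $J$. Near an end,
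\begin{align}\label{eq:Hs}
H(J+C_2s^2+C_3s^3+\cdots)=2C_2+O(s^2).
\end{align}
At each end, subtract from $\Phi$ the function $J+\frac12s^2(N|_{s=0}-\ddot J)$, multiplied by a smooth cutoff equal to $1$ near that end. The remainder $\Psi$ must vanish at the ends and solve the same equation with a regular source $R=O(s^2)$. This source is square integrable with weight $w$.

Define $\Psi=\sum_ne_n\oint\d t'\,D_n\langle e_n,R\rangle$. By \eqref{eq:D}, this operation is bounded on continuous $L^2(w)$-valued functions. Integration by parts shows that it commutes with $\partial_t$. All $\partial_t^j\Psi$ are therefore continuous $L^2(w)$-valued functions on the contour, and $\Psi=H^{-1}(R-\ddot\Psi)$.

It remains to show smoothness in $\rho$. Since $V_i>0$, the function $\sqrt w\,\partial_t^j\Psi$ has a square integrable $\rho$-derivative. Hence every $\partial_t^j\Psi$ is continuous and vanishes at the ends. Write the equation as
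\begin{align}
(w\Psi')'=wE,\qquad\Psi''=E-\frac{w'}{w^2}\,w\Psi',\qquad E:=\ddot\Psi+U\Psi-R,
\end{align}
where $w'/w^2=O(s)$ is smooth. Because $E=o(1)$, the first relation gives $w\Psi'=o(1/s)$. The second then gives $\Psi\in C^2$, with $\Psi'=0$ at the ends. The same holds for every $\partial_t^j\Psi$.

Suppose now that all $\partial_t^j\Psi$ are $C^k$ with $k\ge2$. Then $E$ is $C^k$ with vanishing value and slope at the ends, so $wE\in C^{k-2}$ and $w\Psi'\in C^{k-1}$. The second relation gives $\Psi\in C^{k+1}$, and likewise for its $t$-derivatives. Each step is a bounded linear operation, so continuity in $t$ is preserved. By induction, $\Psi$ is regular.

For uniqueness, the difference of two regular solutions is $O(s^2)$ and thus lies in $L^2(w)$. Its amplitudes are periodic solutions of $\ddot q_n+\omega_n^2q_n=0$. They vanish because $e^{\pm\beta\omega_n}\ne1$. This proves (ii).

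The same argument with the retarded or advanced kernel constructs $\Phi_{\rm R}$, $\Phi_{\rm A}$, $X$ and $\xi_n$. Applied to $e_n=\omega_n^2H^{-1}e_n$, it shows that the $C^k$ norms of $e_n$ grow at most polynomially with $\omega_n$. Eq.~\eqref{eq:Hs} then gives $e_n=O(s^3)$.

\subsection{Cutoff independence and the KMS condition}\label{app:KMS}

Let the sources be supported in $(-t_0,t_0)$, and let $-\beta\le\mathrm{Im}\,\sigma\le0$. Consider admissible contours $C_\sigma$ made of four parts:
\begin{itemize}
\item the segment from $-t_0$ to $t_0$, carrying $J^f(t)$;
\item a source-free link from $t_0$ to $t_0+\sigma$;
\item the segment from $t_0+\sigma$ to $-t_0+\sigma$, carrying $J^b(t-\sigma)$;
\item a source-free link from $-t_0+\sigma$ to $-t_0-i\beta$.
\end{itemize}
We claim that $\Phi_{(k)}$ on the two segments does not depend on the shape of the links. We also claim that on each link it is the restriction of a single function, holomorphic in the horizontal strip between the endpoints of the link and smooth up to its edges. For a strip of zero width, this just means a smooth function on a line.

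Suppose this holds below order $k$. It then holds for $N_{(k)}$, which is a polynomial in the lower orders and their derivatives. Each amplitude of $\Phi_{(k)}$ solves the linear equation \eqref{eq:osc} and therefore extends over the strips. The extension is a periodic solution for any other choice of links, so by uniqueness it is the solution for that choice. Every point of a strip lies on some link, so the bounds of App.~\ref{app:solve} hold locally uniformly there. Hence $\Phi_{(k)}$ itself is holomorphic and smooth up to the edges, which completes the induction.

By \eqref{eq:allorder}, the action depends only on the solution on the two segments. Thus $iS$ defines a function $W(\sigma)$ that is independent of the links. For real $\sigma$, the SK contour with any sufficiently large $t_c$ is a possible choice. This proves independence of $t_c$ and identifies $W(\sigma)$ with $\ln Z[J^f(t),J^b(t-\sigma)]$.

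Next choose straight links, parametrized by a fixed interval. The kernels $D_n$ are then holomorphic in $\sigma$, continuous on the closed strip, and bounded by $d_n\to0$. By induction, all $\partial_t^j\Phi_{(k)}$ are holomorphic in the open strip and continuous on its closure, and so is each order of $W$.

Finally, take $\sigma$ real and apply $t\to-t$ to $C_{\sigma-i\beta}$, reversing the orientation. The image is $C_{-\sigma}$, with sources $J^f(-t)$ and $J^b(-t-\sigma)$. The action is unchanged because $\mathcal L$ is even in $\dot\Phi$. This proves \eqref{eq:KMS}.

\section{Error estimate for long strings}\label{app:long}

We set $\varepsilon=p^2-1$, which is $O(e^{-2\ell})$ by \eqref{eq:ell}. The Schr\"odinger potential of the black brane is $V_{\rm B}=2z_{\rm B}^{-2}-2z_{\rm B}^6>0$, and it decays exponentially at large $s$. Below, $c$ denotes constants that depend only on $\mu$.

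\paragraph{Comparison of the potentials.}
On the right half of the string, $1-p^2z^4\le\partial_sz\le1-z^4$. Therefore
\begin{align}
z_{\rm B}(s)/\sqrt p\le z_{\rm B}(\sqrt p\,s)/\sqrt p\le z(s)\le z_{\rm B}(s).
\end{align}
For $\lambda\ge1$, the bound $z_{\rm B}(\lambda s)\le\lambda s$ and the concavity of $z_{\rm B}$ give
\begin{align}
\partial_\lambda\frac{\lambda^2}{z_{\rm B}(\lambda s)^2}\le2\lambda z_{\rm B}(\lambda s)^2\le2\lambda^3z_{\rm B}(s)^2 .
\end{align}
Integrating from $1$ to $\sqrt p$ yields $0\le z^{-2}-z_{\rm B}^{-2}\le\varepsilon z_{\rm B}^2/2$. We also have $z_{\rm B}^6/p\le p^2z^6\le p^2z_{\rm B}^6$. Together these imply
\begin{align}\label{eq:dV}
|V_2-V_{\rm B}|\le2\varepsilon z_{\rm B}^2\qquad(0<s\le\rho_\infty).
\end{align}

\paragraph{Bounds on the ingoing solution.}
Let $\psi=y/z_{\rm B}$, where $y$ is the ingoing black brane solution with boundary value $1$, and let $\mathrm{Im}\,\omega=\mu$. The distance from $\omega^2$ to the positive real axis is at least $\mu^2$, so the resolvents below have norm at most $\mu^{-2}$.

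The function $\psi_0=e^{i\omega s}(1/s-i\omega)$ solves the equation with potential $2/s^2$. The difference $V_{\rm B}-2/s^2$ is bounded and is $O(s^2)$ at the origin. Hence
\begin{align}
\psi-\psi_0=-(-\partial_s^2+V_{\rm B}-\omega^2)^{-1}(V_{\rm B}-2/s^2)\psi_0
\end{align}
has $L^2$ norm at most $c(1+|\omega|)$. The same bound follows for $z_{\rm B}\psi$.

Choose $s_0$ with $\int_{s_0}^\infty\d s\,V_{\rm B}\le\mu/4$. For $s\ge s_0$, $\psi$ is a multiple of $e^{i\omega s}k(s)$, where
\begin{align}
k(s)=1+\int_s^\infty\d\tilde s\,\frac{e^{2i\omega(\tilde s-s)}-1}{2i\omega}\,V_{\rm B}(\tilde s)\,k(\tilde s).
\end{align}
Iteration gives $|k-1|\le e^{1/4}-1<\frac12$ and $|\partial_sk|\le c$. The $L^2$ bound controls the overall multiple, so
\begin{align}\label{eq:psibound}
|\psi|\le c(1+|\omega|)e^{-\mu s},\qquad|\partial_s\psi|\le c(1+|\omega|)^2e^{-\mu s}\qquad(s\ge s_0).
\end{align}

\paragraph{Comparison of the Green functions.}
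Let $K$ be a smooth function that vanishes near the left end and behaves as $1+\omega^2s^2/2+K_3s^3+\cdots$ at the right end. Then $R=(H_2-\omega^2)K$ is $O(s^2)$. The exact solution with the same boundary values is $K+\Psi$, with $\Psi=-(H_2-\omega^2)^{-1}R=\Psi_3s^3+\cdots$. Green's identity gives $-\langle K,R\rangle=\langle R,\Psi\rangle+3\Psi_3$, so
\begin{align}\label{eq:var}
G=-3K_3+\langle K,R\rangle-\langle R,(H_2-\omega^2)^{-1}R\rangle .
\end{align}

Take $K=z\chi\psi$, where $\chi$ is a smooth step of fixed shape, falling from $1$ to $0$ on $[\rho_\infty-1,\rho_\infty]$. Since $z/z_{\rm B}=1+O(s^4)$, we have $-3K_3=G_{\rm B}$. Moreover,
\begin{align}
R/z=\chi(V_2-V_{\rm B})\psi-2\,\partial_s\chi\,\partial_s\psi-\psi\,\partial_s^2\chi .
\end{align}
By \eqref{eq:dV}, \eqref{eq:psibound} and the $L^2$ bound on $z_{\rm B}\psi$, the last two terms of \eqref{eq:var} are at most $c(1+|\omega|)^4(\varepsilon+e^{-2\mu\rho_\infty})$. Since $2\rho_\infty>\ell$ and $\mu<2$, this proves \eqref{eq:est}.

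Eq.~\eqref{eq:var} also justifies closing the contour in Sec.~\ref{sec:sep}. With $K=\chi(1+\omega^2s^2/2)$, it shows that $G$ grows at most polynomially as long as $\omega$ stays a fixed distance from the poles. By \eqref{eq:weyl}, there are vertical lines with this property arbitrarily far from the origin. The integrals along them vanish in the limit because $J^a(\omega)$ decays rapidly.

\end{document}
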